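\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Eu}{\mathbb{E}}
\newcommand{\OO}{\Omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\underline{x}}
\newcommand{\DD}{\underline{D}}
\newcommand{\sC}{\underline{S}}
\newcommand{\wsC}{\widetilde{\underline{S}}}
\newcommand{\vs}[1]{{#1}_s^\circ}
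\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title{A short proof of the Dunkl characterization of slice-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Binosi and Perotti described the slice functions of class $C^1$ and the slice-regular
functions over a real alternative *-algebra as common kernels of operators built from the
$\zz_2^n$ Dunkl operators. Their proof combines the Perron-Frobenius Theorem with a study of
the spherical Dirac operator. We give a short proof that needs neither. It uses evenness in
one coordinate and a derivative along the meridians of a sphere. It also removes the
assumption that at most one Dunkl multiplicity is zero.
\end{abstract}

\maketitle

\section{Introduction}

A Dunkl operator \cite{Dunkl} is a partial derivative corrected by difference quotients across
the mirrors of a finite reflection group. The weights of these quotients are called
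multiplicities; see \cite{Rosler} for a survey. Cerejeiras, K\"ahler and Ren \cite{CKR} put
Dunkl operators in place of the derivatives in the Dirac operator of Clifford analysis. For the
group $\zz_2^n$, the resulting operator and its Casimir operator $\sC$ were investigated by
De Bie, Genest and Vinet \cite{DGV}.

Slice-regular functions have a different origin. Gentili and Struppa \cite{GS} defined them
over the quaternions, as a class of functions containing the powers of the variable, and Ghiloni
and Perotti \cite{GP} developed the theory over real alternative *-algebras.

Binosi, De Bie and Lian \cite{BDL} found that the two subjects meet when the multiplicities add
up to $(1-n)/2$. Using a Fischer decomposition, they obtained Dunkl criteria for sliceness and
slice-regularity of real analytic Clifford-valued functions. Binosi and Perotti
\cite[Theorems 24 and 30]{BP} then treated all functions of class $C^1$ on a hypercomplex
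subspace of an alternative *-algebra. They take the group $\zz_2^n$ and non-positive
multiplicities, at most one of which is zero. They show that sliceness is equivalent to the
vanishing of $\sC f$ and of two further expressions $\sC'f$, $\sC''f$, and that
slice-regularity is obtained by adding the Dunkl-Cauchy-Riemann equation.

The proof in \cite{BP} has two main parts. The first attaches a stochastic matrix of order
$2^{n-1}$ to each generic orbit of the group, shows that it is irreducible, and applies the
Perron-Frobenius Theorem. The second studies the spherical Dirac operator on
$\zz_2^n$-invariant functions, after a separate computation showing that this operator does not
depend on the basis. Both parts treat $n=2$ and $n>2$ separately. The later paper
\cite{PerottiTrees} refers to this proof, and we know of no other.

The aim of this note is to prove the two theorems directly (Theorems \ref{teo:slice} and
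\ref{teo:regular}). The point is that invariance under the whole group is never needed. The
equations $\sC'f=\sC''f=0$ make the two spherical values attached to $f$ even in one coordinate
$x_j$. For a function $g$ with this symmetry, the part of the equation $\x\,\sC g=0$ that is odd
in $x_j$ says that $g$ is constant along the meridians of each sphere. All meridians pass through
the same pole, so $g$ is constant on the sphere. Because one reflection is enough, any number of
multiplicities may vanish.

The reduction to two spherical values (Proposition \ref{pro:criterion}) and the passage from
sliceness to slice-regularity follow \cite{BP}. The commutation relations of Proposition
\ref{pro:identities} are known \cite{OSS,DGV,BP}. We reprove all of these facts, so that no
result of \cite{BP} is assumed. The splitting of a function by parities is the Fourier expansion
on $\zz_2^n$, the usual way to diagonalize a random walk on the cube \cite[Chapter 3]{Diaconis}.
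An earlier sliceness test by tangential derivatives, over the octonions, is in \cite{Ghiloni}.
What is new here is the proof of Lemma \ref{lem:circular}, which replaces both main parts of the
argument in \cite{BP}.

The note is arranged as follows. Section \ref{sec:pre} fixes the notation for hypercomplex
subspaces and slice functions. Section \ref{sec:main} contains the proof: Subsection
\ref{sub:operators} introduces the operators, Subsection \ref{sub:slice} deals with sliceness and
Subsection \ref{sub:regular} with slice-regularity. Section \ref{sec:partitions}, which is not
needed for the two theorems, deduces from them the description of the Dunkl-regular function
spaces of \cite{BP}.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Aa$ is a real alternative algebra of finite dimension, with unit $1\ne0$ and with a
linear anti-involution $x\mapsto x^c$ fixing $\rr$. Its imaginary units form the set
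$\s_\Aa=\{J\in\Aa : J^c=-J,\ JJ^c=1\}$, and its quadratic cone is the union of the planes
$\rr+\rr J$ with $J\in\s_\Aa$. We write $[n]=\{1,\ldots,n\}$.

\subsection{Hypercomplex subspaces}

A \emph{hypercomplex subspace} is a vector subspace $M$ of $\Aa$ that properly contains $\rr$ and
lies in the quadratic cone. It admits a \emph{hypercomplex basis}, that is, a basis
$(1,v_1,\ldots,v_n)$ in which the $v_i$ are pairwise anticommuting elements of $\s_\Aa$
\cite[\S3]{PerottiCR}. We fix $M$ and such a basis, and for $x\in M$ we write
\[
x=x_0+\x,\qquad \x=\sum_{i=1}^n x_iv_i,\qquad \|\x\|^2=\sum_{i=1}^n x_i^2 .
\]
Then $x^c=x_0-\x$, the square of $\x$ is $-\|\x\|^2$, and $\s_M:=\s_\Aa\cap M$ is the unit sphere
of $\Span(v_1,\ldots,v_n)$.

In all formulas below, elements of $M$ act by left multiplication and juxtaposition means
composition. For instance, $v_iv_jf$ stands for $v_i(v_jf)$. The alternative law $u(ua)=u^2a$ and
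its polarization give the operator identities
\begin{equation}\label{eq:clifford}
\x\,\x=-\|\x\|^2,\qquad v_iv_j+v_jv_i=-2\delta_{ij}.
\end{equation}
In particular, multiplication by $\x$ is invertible when $x\notin\rr$. With this convention,
non-associativity plays no further role.

For $i\in[n]$, let $r_i$ be the operator that replaces $x_i$ by $-x_i$ in the argument of a
function, and let $r=r_1\cdots r_n$, so that $(rf)(x)=f(x^c)$. We put
$\partial_i=\partial/\partial x_i$ and $\Eu=\sum_{i=1}^nx_i\partial_i$.

\subsection{Slice functions and spherical values}

Until Section \ref{sec:partitions}, $\OO$ is an \emph{axially symmetric} open subset of $M$. This
means that
\[
\OO=\{\alpha+\beta J : \alpha+i\beta\in U,\ J\in\s_M\}
\]
for an open set $U\subseteq\cc$ stable under conjugation.

\begin{definition}[\cite{GP}]
A function $f:\OO\to\Aa$ is a \emph{slice function} if
\begin{equation}\label{eq:slice}
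f(\alpha+\beta J)=F_\emptyset(\alpha+i\beta)+JF_1(\alpha+i\beta)
\qquad(\alpha+i\beta\in U,\ J\in\s_M)
\end{equation}
for some $F_\emptyset,F_1:U\to\Aa$, with $F_\emptyset$ even and $F_1$ odd in $\beta$. It is
\emph{slice-regular} if, moreover, $F_\emptyset$ and $F_1$ are of class $C^1$ and
$\partial_\alpha F_\emptyset=\partial_\beta F_1$, $\partial_\beta F_\emptyset=-\partial_\alpha F_1$.
\end{definition}

Taking $J=\pm v_1$ in \eqref{eq:slice} gives
\begin{equation}\label{eq:stem}
F_\emptyset=\tfrac12\big(f(\alpha+\beta v_1)+f(\alpha-\beta v_1)\big),\qquad
F_1=-\tfrac12v_1\big(f(\alpha+\beta v_1)-f(\alpha-\beta v_1)\big).
\end{equation}
Hence $F_\emptyset$ and $F_1$ are of class $C^1$ whenever $f$ is.

A function on $\OO$ is \emph{circular} if it is constant on each sphere
$\alpha+\beta\,\s_M\subseteq\OO$. The \emph{spherical value} of an arbitrary $f:\OO\to\Aa$ is
$\vs f=\frac12(f+rf)$. Since $\vs{(\x f)}=\frac12\x(f-rf)$, we have
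\begin{equation}\label{eq:split}
f=\vs f+\x^{-1}\vs{(\x f)}\qquad\text{on }\OO\setminus\rr .
\end{equation}

\begin{proposition}[cf.\ {\cite[Proposition 9]{BP}}]\label{pro:criterion}
For $f:\OO\to\Aa$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a slice function;
\item[(b)] for each $\alpha+i\beta\in U$ there are $a,b\in\Aa$ with $f(\alpha+\beta J)=a+Jb$ for
all $J\in\s_M$;
\item[(c)] $\vs f$ and $\vs{(\x f)}$ are circular.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Under (b), $\vs f=a$ and $\vs{(\x f)}=-\beta b$ on $\alpha+\beta\,\s_M$,
which gives (c). Assume (c), and define an even function $F_\emptyset$ and an odd function $F_1$ by
\eqref{eq:stem}. Then $\vs f=F_\emptyset$ and $\vs{(\x f)}=-\beta F_1$ at $\alpha+\beta v_1$, hence
at every $\alpha+\beta J$. So \eqref{eq:slice} follows from \eqref{eq:split} if $\beta\ne0$, and it
is trivial if $\beta=0$.
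\end{proof}

\section{Dunkl operators, sliceness and slice-regularity}\label{sec:main}

\subsection{The Dunkl-Dirac operator and its Casimir operator}\label{sub:operators}

Given real multiplicities $k_1,\ldots,k_n$, the \emph{Dunkl operators} of $\zz_2^n$, the
\emph{Dunkl-Dirac operator} and the \emph{Dunkl-Cauchy-Riemann operator} are, in this order,
\[
T_i=\partial_i+\frac{k_i}{x_i}(1-r_i),\qquad \DD=\sum_{i=1}^nv_iT_i,\qquad D=\partial_0+\DD .
\]
They map $C^1(\OO,\Aa)$ to $C^0(\OO,\Aa)$, because near the hyperplane $x_i=0$ the quotient
$(f-r_if)/x_i$ equals $\int_{-1}^1(\partial_if)(x_0,\ldots,tx_i,\ldots,x_n)\,dt$. An identity
between continuous functions therefore needs checking only on a dense set. A function with $Df=0$
is called \emph{Dunkl monogenic}.

The \emph{Casimir operator} of \cite{DGV} and the auxiliary operators of \cite{BP} are
\[
\sC=\tfrac12(\x\,\DD-\DD\,\x-1),\qquad \wsC=\sum_{i=1}^nk_i(1-r_i),\qquad
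\sC'f=\wsC\,\vs f,\qquad \sC''f=\wsC\,\vs{(\x f)} .
\]

\begin{proposition}\label{pro:identities}
If $\sum_{i=1}^nk_i=(1-n)/2$, then on $C^1(\OO,\Aa)$
\begin{equation}\label{eq:S}
\sC=\x\,\DD+\Eu,\qquad \sC\,\x=-\x\,\sC,\qquad \sC\,r=r\,\sC,
\end{equation}
\begin{equation}\label{eq:xS}
\x\,\sC g=\sum_{i=1}^nv_i\big(x_i\Eu g-\|\x\|^2T_ig\big).
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $T_i$, we have $T_ix_j=x_jT_i$ for $i\ne j$ and
$x_iT_i+T_ix_i=2x_i\partial_i+1+2k_i$. Together with \eqref{eq:clifford}, this gives
\[
\x\,\DD+\DD\,\x=-\sum_{i=1}^n(x_iT_i+T_ix_i)=-2\Eu-1 .
\]
Hence $\sC=\x\,\DD+\Eu=-(\DD\,\x+\Eu+1)$. As $\Eu\,\x=\x(\Eu+1)$, it follows that
$\sC\,\x=\x(\DD\,\x+\Eu+1)=-\x\,\sC$. The operator $r$ anticommutes with both $\x$ and $\DD$, so it
commutes with $\sC$.\footnote{In \cite[Proposition 18]{BP} this last relation appears with the
opposite sign, which does not affect its use there.} Finally, \eqref{eq:xS} is the identity
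$\x\,\sC=\x\,\Eu-\|\x\|^2\DD$ written out.
\end{proof}

\subsection{The Casimir operator and sliceness}\label{sub:slice}

The next statement is \cite[Theorem 24]{BP}, with no restriction on the number of zero
multiplicities.

\begin{theorem}\label{teo:slice}
Let $k_1,\ldots,k_n\le0$ have sum $(1-n)/2$, let $\OO\subseteq M$ be an axially symmetric open set,
and let $f\in C^1(\OO,\Aa)$. Then $f$ is a slice function if and only if
\[
\sC f=\sC'f=\sC''f=0 .
\]
\end{theorem}

The theorem comes from applying one lemma to the two spherical values.

\begin{lemma}\label{lem:circular}
Let $n\ge2$, and let the $k_i$ and $\OO$ be as in Theorem \ref{teo:slice}. A function
$g\in C^1(\OO,\Aa)$ is circular if and only if $\sC g=\wsC g=0$.
\end{lemma}

\begin{proof}
Let $g$ be circular. Then $r_ig=g$ for all $i$, so $\wsC g=0$ and $T_ig=\partial_ig$. The gradient
of $g$ in $x_1,\ldots,x_n$ is radial, that is, $\|\x\|^2\partial_ig=x_i\Eu g$ for all $i\in[n]$. By
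\eqref{eq:xS}, $\sC g=0$.

Conversely, let $\sC g=\wsC g=0$. The multiplicities have negative sum, so we can fix $j$ with
$k_j<0$.

\smallskip
\emph{Step 1: $g$ is even in $x_j$.} The $r_i$ are commuting involutions. Hence $g$ is in a unique
way a sum $\sum_{H\subseteq[n]}g_H$, where $r_ig_H=-g_H$ for $i\in H$ and $r_ig_H=g_H$ for
$i\notin H$. With $k_H=\sum_{i\in H}k_i$, we have
\[
0=\wsC g=2\sum_{H\subseteq[n]}k_H\,g_H,
\]
so $k_Hg_H=0$ for every $H$, by uniqueness. If $j\in H$, then $k_H\le k_j<0$ and thus $g_H=0$.

\smallskip
\emph{Step 2: the odd part of $\x\,\sC g$.} By Step 1, $T_jg=\partial_jg$ is odd in $x_j$, while
$\Eu g$ and the $T_ig$ with $i\ne j$ are even in $x_j$. So the $j$-th summand in \eqref{eq:xS} is
odd in $x_j$ and all the others are even. Since the sum is zero, so is its odd part:
\begin{equation}\label{eq:meridian}
x_j\Eu g-\|\x\|^2\partial_jg=0 .
\end{equation}

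\smallskip
\emph{Step 3: $g$ is constant on meridians.} Every point of a sphere
$\alpha+\beta\,\s_M\subseteq\OO$, with $\beta>0$, lies on a meridian
\[
\gamma(\theta)=\alpha+\beta(v_j\cos\theta+I\sin\theta),\qquad 0\le\theta\le\pi,
\]
where $I\in\s_M$ is orthogonal to $v_j$. At $x=\gamma(\theta)$ we have
$x_j\x-\|\x\|^2v_j=\beta\sin\theta\,\gamma'(\theta)$, so \eqref{eq:meridian} reads
$\beta\sin\theta\,(g\circ\gamma)'(\theta)=0$. Thus $g\circ\gamma$ is constant, and $g$ equals
$g(\alpha+\beta v_j)$ on the whole sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:slice}]
If $n=1$, then $k_1=0$ and $\sC=\wsC=0$. The spheres are the sets $\{x,x^c\}$, so every function is
slice by Proposition \ref{pro:criterion}(c), and there is nothing to prove.

Let $n\ge2$, and put $g=\vs f$ and $h=\vs{(\x f)}$. By \eqref{eq:S},
\[
\sC g=\vs{(\sC f)},\qquad \sC h=-\vs{(\x\,\sC f)} .
\]
Applying \eqref{eq:split} to $\sC f$, we see that $\sC f=0$ if and only if $\sC g=\sC h=0$. By
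definition, $\sC'f=\wsC g$ and $\sC''f=\wsC h$. By Lemma \ref{lem:circular}, the three equations of
the theorem thus hold exactly when $g$ and $h$ are circular. By Proposition \ref{pro:criterion},
this means that $f$ is a slice function.
\end{proof}

\begin{remark}
Step 1 takes the place of the Perron-Frobenius argument \cite[Lemma 25]{BP}, and Steps 2 and 3 take
the place of \cite[Lemma 26]{BP}. The proof of the latter passes to a basis adapted to two given
points and uses invariance under the reflections of the new basis, although invariance is assumed
only for the original one. This difficulty does not arise here, since the basis is never changed.
\end{remark}

\subsection{Dunkl monogenicity and slice-regularity}\label{sub:regular}

We now obtain \cite[Theorem 30]{BP}, again for any number of zero multiplicities.

\begin{theorem}\label{teo:regular}
Let $k_1,\ldots,k_n\le0$ have sum $(1-n)/2$, let $\OO\subseteq M$ be an axially symmetric open set,
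and let $f\in C^1(\OO,\Aa)$. Then $f$ is slice-regular if and only if
\[
Df=\sC f=\sC'f=\sC''f=0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{teo:slice}, it suffices to show that a slice function $f$ of class $C^1$ is
slice-regular if and only if $Df=0$. For such an $f$ we have $\x\,\DD f+\Eu f=\sC f=0$. At
$x=\alpha+\beta J$ we have $\x=\beta J$ and $\Eu f=\beta\,\partial_\beta[f(\alpha+\beta J)]$.
Therefore
\begin{equation}\label{eq:radial}
(\DD f)(\alpha+\beta J)=J\,\partial_\beta\big[f(\alpha+\beta J)\big]
\end{equation}
for $\beta\ne0$, and by continuity also for $\beta=0$. Inserting \eqref{eq:slice}, we get
\[
(Df)(\alpha+\beta J)=(\partial_\alpha F_\emptyset-\partial_\beta F_1)
+J(\partial_\beta F_\emptyset+\partial_\alpha F_1).
\]
Comparing $J$ with $-J$ shows that this vanishes for all $J\in\s_M$ if and only if both brackets
vanish.
\end{proof}

\begin{remark}
For $n\ge2$, the signs of the multiplicities were used only to find an index $j$ such that
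$k_H\ne0$ for all $H\ni j$. Theorems \ref{teo:slice} and \ref{teo:regular} therefore hold for all
real multiplicities with sum $(1-n)/2$ that admit such an index.
\end{remark}

\section{Function spaces attached to partitions}\label{sec:partitions}

We use the definitions of \cite[\S4]{BP}. For a non-empty set $A\subseteq[n]$, let $M_A$ be the
hypercomplex subspace spanned by $1$ and the $v_i$ with $i\in A$. Let $\mathscr S_A$ be the triple
$(\sC,\sC',\sC'')$ of $M_A$, acting on functions on $M$ with the $x_i$, $i\in[n]\setminus A$, as
parameters.

Let $\PP=\{A_1,\ldots,A_\ell\}$ be a partition of $[n]$, and put
$\TT=\s_{M_{A_1}}\times\cdots\times\s_{M_{A_\ell}}$. In this section $\OO$ is
\emph{$\PP$-circular}: it consists of the points $x_0+\sum_h\beta_hJ_h$ with $J\in\TT$ and
$(x_0,\beta)\in U$, where $U\subseteq\rr^{1+\ell}$ is open and stable under the sign change of each
$\beta_h$. For $K=\{h_1<\cdots<h_m\}\subseteq[\ell]$, let $J_K$ be the operator
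$J_{h_1}\cdots J_{h_m}$, with $J_\emptyset=1$.

\begin{definition}[\cite{BP}]
A function $f:\OO\to\Aa$ is \emph{$\PP$-slice} if
\[
f\Big(x_0+\sum_{h=1}^\ell\beta_hJ_h\Big)=\sum_{K\subseteq[\ell]}J_KF_K(x_0,\beta),
\]
where $F_K:U\to\Aa$ is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. The space
$\F_\PP(\OO)$ of \emph{$\PP$-Dunkl-regular} functions consists of the $f\in C^1(\OO,\Aa)$ with
$Df=0$ and $\mathscr S_{A_h}f=0$ for all $h$.
\end{definition}

\begin{corollary}\label{cor:partitions}
Let $k_1,\ldots,k_n\le0$, with $\sum_{i\in A_h}k_i=(1-|A_h|)/2$ for every $h$, and let
$f\in C^1(\OO,\Aa)$.
\begin{itemize}
\item[(i)] $f$ is $\PP$-slice if and only if $\mathscr S_{A_h}f=0$ for all $h$.
\item[(ii)] $f\in\F_\PP(\OO)$ if and only if $f$ is $\PP$-slice and, for every $J\in\TT$, the
function $f(x_0+\sum_h\beta_hJ_h)$ on $U$ is annihilated by
$\partial_0+\sum_hJ_h\partial_{\beta_h}$.
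\end{itemize}
\end{corollary}

\begin{proof}
(i) For $(x_0,\beta)\in U$, consider the function $\varphi(J)=f(x_0+\sum_h\beta_hJ_h)$ on $\TT$.
Call it \emph{affine in $J_h$} if $\varphi=a+J_hb$ with $a,b$ independent of $J_h$. By Theorem
\ref{teo:slice} and Proposition \ref{pro:criterion}(b), applied in $M_{A_h}$, we have
$\mathscr S_{A_h}f=0$ if and only if every such $\varphi$ is affine in $J_h$. Units from different
blocks anticommute as operators, by \eqref{eq:clifford}. So this condition holds for all $h$ when
$f$ is $\PP$-slice.

Conversely, let $\varphi$ be affine in each $J_h$, and fix $I\in\s_{M_{A_1}}$. Then
$\varphi=a+J_1b$ with
\[
a=\tfrac12\big(\varphi(I,\cdot)+\varphi(-I,\cdot)\big),\qquad
b=-\tfrac12I\big(\varphi(I,\cdot)-\varphi(-I,\cdot)\big).
\]
Since $I$ anticommutes with $J_2,\ldots,J_\ell$, both $a$ and $b$ are affine in each of these units.
Induction on $\ell$ gives $\varphi=\sum_KJ_KF_K(x_0,\beta)$, with $F_K$ of class $C^1$. The $F_K$ are
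unique, because $J_KF_K$ is the part of $\varphi$ that is odd in $J_h$ for $h\in K$ and even in the
other units. Replacing $(\beta_h,J_h)$ by $(-\beta_h,-J_h)$ does not move the point of $\OO$, so
uniqueness gives the required parities in $\beta_h$.

(ii) If $f$ is $\PP$-slice, then \eqref{eq:radial}, applied in $M_{A_h}$, gives
$\sum_{i\in A_h}v_iT_if=J_h\partial_{\beta_h}f$. Summing over $h$, we find
$Df=(\partial_0+\sum_hJ_h\partial_{\beta_h})f$. Now use (i).
\end{proof}

When $\PP$ is the partition associated with a list of steps $T$, the condition in (ii) describes the
strongly $T$-regular functions of class $C^1$ of Ghiloni and Stoppato \cite{GhSt1,GhSt2}. Corollary
\ref{cor:partitions} thus recovers the characterizations of $\PP$-slice and strongly $T$-regular
functions in \cite[\S4.5]{BP}.

\end{document}
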